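\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\St}{{\cal S}}
\newcommand{\An}{{\cal A}}
\newcommand{\J}{{\cal J}}
\newcommand{\ve}{\varepsilon}
\begin{document}

\begin{center}
\Large\bf
RENORMALIZED EFFECTIVE ACTION OF COMPOSITE FIELDS IN THE BLT FORMALISM
WITHOUT AN INVARIANT REGULARIZATION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract}

The renormalized effective action of composite fields is constructed for
general gauge theories in the $Sp(2)$-covariant quantization of Batalin,
Lavrov and Tyutin. The usual hypothesis of an invariant regularization is
replaced by the quantum action principle. It is proven that the BRST and
antiBRST Ward identities can be satisfied together, to all loop orders, if
and only if the theory has no anomaly in the Batalin--Vilkovisky
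quantization. The gauge variation of the renormalized effective action is
found. On its extremals this action is shown to be gauge independent on the
whole cone $\ve^{ab}\Phi^*_{Ma}\Phi^*_{Nb}=0$ in the space of antifields,
where the earlier theorem covered the vertex $\Phi^*=0$. The cone cannot be
enlarged if arbitrary gauge bosons are allowed. Chiral theories and two
Abelian examples are discussed.
\end{quotation}

\section{INTRODUCTION}

A gauge theory with an open or reducible algebra can be quantized by the
method of Batalin and Vilkovisky (BV) [1], which uses the BRST symmetry
alone, or by that of Batalin, Lavrov and Tyutin (BLT) [2], which treats the
BRST and antiBRST symmetries on an equal footing. In both cases one has to
know how the effective action (EA) depends on the gauge. For the EA of
composite fields [3], the usual tool for bound states and dynamical symmetry
breaking, this question was studied within the BV method in [4]. Within the
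BLT method, Lavrov, Odintsov and Reshetnyak [5] proved that this EA is gauge
independent on its extremals when the antifields $\phi^*_{Aa}$ vanish.

The theorem of [5] concerns unrenormalized functionals. Its proof assumes a
regularization that preserves the Ward identities and their differential
consequences, and the renormalized statement was left as an expectation. The
same assumption and the same expectation reappear in recent work on
composite and background fields [6]. An invariant regularization is also
assumed in the proofs of $Sp(2)$-invariant renormalizability without
composite fields [7]. The results on finite changes of gauge [8] are derived
from the unrenormalized path integral. For chiral theories the standard
regularizations are not invariant. The BV method can cope with this [9,10].
In the BLT method the anomaly consistency conditions are known [11], but, as
far as we know, it has not been shown that the antiBRST identity can be
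restored whenever the BRST identity can.

This is not a formal consequence of the equivalence of the two methods. The
cohomological comparison between them [12] relies on the conservation of the
new ghost number, which is violated by gauge fixing and hence by loop
graphs. In fact the $Sp(2)$ consistency conditions have nontrivial solutions
whose BRST component is trivial (see Sec.5).

We prove that such solutions never obstruct the renormalization: the absence
of the ordinary BV anomaly is necessary and sufficient for the BLT Ward
identities with composite fields. This gives the theorem of [5] for the
renormalized EA, with no assumption of an invariant regularization. We also
replace the condition $\phi^*_{Aa}=0$ by a weaker quadratic one.

Two known devices are used in an $Sp(2)$ form. These are the BRST variation
of gauge parameters [13] and the sources for the BRST variations of
composite fields (see [14]). The main new step is to treat the rescaling
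generated by the new ghost number as one more change of gauge. This restores
the lost conservation law and makes available an analogue of the
$\partial\bar\partial$-lemma of complex geometry [15].

Sec.2 recalls the classical BLT construction. In Sec.3 the renormalized Ward
identities are established, and in Sec.4 the gauge dependence is derived
from them. Sec.5 contains applications and Sec.6 a discussion. Two algebraic
lemmas are proven in Appendix A. The notation is that of [2,5].

\section{BATALIN--LAVROV--TYUTIN QUANTIZATION}

The fields $\phi^A$, of Grassmann parity $\ve_A$, comprise the initial
fields $A^i$, the ghosts $C^{\alpha a}$ ($a=1,2$) and the auxiliary fields
$B^\alpha$. A reducible theory has, at each of finitely many stages $s$,
symmetric $Sp(2)$ tensors $C^{\alpha_s|a_0\dots a_s}$ and
$B^{\alpha_s|a_1\dots a_s}$; the irreducible case is $s=0$. Each field has
antifields $\phi^*_{Aa}$ and $\bar\phi_A$, and
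$$
(F,G)^a=\frac{\delta F}{\delta\phi^A}\frac{\delta G}{\delta\phi^*_{Aa}}
-(F\leftrightarrow G)(-1)^{(\ve(F)+1)(\ve(G)+1)},\qquad
V^a=\ve^{ab}\phi^*_{Ab}\frac{\delta}{\delta\bar\phi_A},
\eqno(1)
$$
with $\ve^{12}=1$. Field derivatives act from the right, all others from the
left.

We use a bidegree $(p,q)$, where $p-q$ is the ghost number and $p+q$ is the
new ghost number [2,12]. The fields $A^i$ have bidegree $(0,0)$. For a
ghost, $p$ and $q$ count the $Sp(2)$ indices equal to 1 and to 2. For an
auxiliary field both counts are increased by one. If $\phi^A$ has bidegree
$(p,q)$, its antifields have
$$
\phi^*_{A1}:(-p-1,-q),\quad \phi^*_{A2}:(-p,-q-1),\quad
\bar\phi_A:(-p-1,-q-1).
\eqno(2)
$$
The operations (1) have bidegree $(1,0)$ for $a=1$ and $(0,1)$ for $a=2$.

We work in perturbation theory about a classical solution. A local
functional is a formal power series whose part of each degree is the
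integral of a polynomial in the variables and finitely many of their
derivatives. The starting point is a local $Sp(2)$-invariant solution $S_0$,
of bidegree $(0,0)$, of the equations
$$
\tfrac12(S_0,S_0)^a+V^aS_0=0.
\eqno(3)
$$
It begins with quadratic terms and equals the initial action at zero
antifields. As in [2], its part bilinear in a ghost antifield and an
auxiliary field of the same stage is
$$
S_B=-\sum_s\ve^{ab}C^*_{\alpha_s a|b\,a_1\dots a_s}
B^{\alpha_s|a_1\dots a_s}.
\eqno(4)
$$
For irreducible theories obeying the standard regularity conditions, the
existence of such a local $S_0$ is proven in [16]. For reducible theories we
take it as given.

Below, $V^a$ will be extended to $U^a=V^a+D^a$, where the $D^a$ are odd
derivations that act only on additional external variables and obey
$D^aD^b+D^bD^a=0$. For an even functional $G$ put
$$
\St^a(G)=\tfrac12(G,G)^a+U^aG,\qquad s^a_G=(G,\,\cdot\,)^a+U^a .
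\eqno(5)
$$
For any numbers $u_a$, the combination $u_a(\ ,\ )^a$ is an antibracket and
$u_aU^a$ is a nilpotent derivation of it. Polarizing the usual BV identities
in $u_a$, we find for every $G$
$$
s^a_G\St^b(G)+s^b_G\St^a(G)=0,
\eqno(6)
$$
$$
s^a_Gs^b_G+s^b_Gs^a_G=(\St^a(G),\,\cdot\,)^b+(\St^b(G),\,\cdot\,)^a .
\eqno(7)
$$

Gauge fixing with a boson $f$ consists in solving
$$
\partial_\lambda S=s^1_S\,s^2_S\,f
\eqno(8)
$$
from $\lambda=0$ to $\lambda=1$. This is the tree approximation to the
action of the operator $\exp\{-i\hbar\hat T(f)\}$ of [2,5]. The corrections
in $\hbar$ will be supplied by counterterms. By (7), the derivative
$\partial_\lambda\St^a(S)=s^a_Ss^1_Ss^2_Sf$ is linear and homogeneous in
$\St^1(S)$ and $\St^2(S)$. Hence (8) preserves the equations $\St^a(S)=0$
order by order in $\lambda$.

We call a gauge boson $F(\phi,\phi^*_a,\bar\phi)$ {\it admissible} if it is
local, has ghost number zero, begins with a quadratic term free of
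antifields, and leads to well-defined propagators. From now on $F_t$,
$0\le t\le1$, is a smooth family of admissible bosons.

\section{WARD IDENTITIES}

In this section we construct the renormalized generating functionals. We
begin with finitely many species of local composite fields $\sigma^m(\phi)$.
Each is at least quadratic and has definite parity and ghost number. No
gauge invariance is required of them. Multilocal fields will be added at the
end of the section.

Along with the source $L_m$ of $\sigma^m$ we introduce antifields
$\sigma^*_{ma}$, $\bar\sigma_m$ and put
$$
D^a\bar\sigma_m=\ve^{ab}\sigma^*_{mb},\qquad
D^a\sigma^*_{mb}=-\delta^a_bL_m,\qquad D^aL_m=0,
\eqno(9)
$$
so that $D^1D^2\bar\sigma_m=L_m$. The parameter $t$ and a second real
parameter $\tau$ are completed to similar quartets of constants:
$$
D^at=\eta^a,\quad D^a\eta^b=\ve^{ab}\rho,\qquad
D^a\tau=\tilde\eta^a,\quad D^a\tilde\eta^b=\ve^{ab}\tilde\rho,\qquad
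D^a\rho=D^a\tilde\rho=0 .
\eqno(10)
$$
Let $\M$ be the space of local functionals of all these variables. They are
formal series in everything except $t$ and $\tau$. Their coefficients are
finite sums of terms $c(t)\tau^je^{k\tau}$, with $c$ smooth, $j\ge0$ and $k$
an integer.

We give $c(t)\tau^je^{k\tau}$ the bidegree $(-k,-k)$. We give $\bar\sigma_m$
any bidegree for which $\bar\sigma_m\sigma^m$ has ghost number zero. The
remaining bidegrees are fixed by requiring $D^1$ and $D^2$ to have bidegrees
$(1,0)$ and $(0,1)$. The part of $\M$ of bidegree $(p,q)$ is denoted by
$\M^{p,q}$. A $\tau$-independent boson $f$ of ghost number zero is a sum of
parts $f_k$ of bidegree $(k,k)$, and we set
$$
f^\tau=\sum_k e^{(k+1)\tau}f_k\ \in\ \M^{-1,-1}.
\eqno(11)
$$

Starting from $S_0$, apply (8) first with $f=F_t^\tau$ and then with
$f=(\bar\sigma_m\sigma^m)^\tau$. Call the result $S$.

Both series in $\lambda$ terminate in each polynomial degree. For the second
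one this is clear, since every factor $f$ brings a variable from (9). For
the first one, a term of given degree contains a bounded number of factors
from the cubic and higher parts of $F_t^\tau$, and these carry bounded
powers of $e^\tau$. Each factor from the quadratic part carries a strictly
positive power of $e^\tau$. The total power is bounded, because the term has
bidegree $(0,0)$. So the number of factors is bounded. Thus
$$
S\in\M^{0,0},\qquad \St^a(S)=0,
\eqno(12)
$$
and the operators $s^a\equiv s^a_S$ are nilpotent and anticommute.

When $\sigma^*_a$, $\bar\sigma$, $\tau$ and the constants $\eta^a$,
$\tilde\eta^a$, $\rho$, $\tilde\rho$ vanish, $S$ becomes
$S_{ext}+L_m\sigma^m$, where $S_{ext}$ is the BLT action in the gauge $F_t$.
This is the action used in [5]. Let $r$ denote the operation of setting to
zero $\phi^*_{A2}$, $\bar\phi_A$ and all the variables in (9) and (10). Then
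$S_{BV}=rS$ is an ordinary gauge-fixed BV action with antifields
$\phi^*_{A1}$. We write $\M_{BV}$ for the space of local functionals of
$\phi^A$ and $\phi^*_{A1}$, with the differential $(S_{BV},\,\cdot\,)^1$.

We now pass to the quantum theory. Fix a subtraction scheme, for instance
the BPHZ or the dimensional one; it need not respect either BRST symmetry.
Let $I=\sum_{n\ge1}\hbar^nI_n$, with $I_n\in\M^{0,0}$, be finite
counterterms, and let $G[I]$ be the renormalized one-particle irreducible
functional of the action $S+I$. Each of its coefficients, at given order in
$\hbar$ and in the variables, is a finite sum of graphs, so no restriction
from power counting is needed. Infrared convergence is assumed. We require
only the following standard properties of the scheme.

\begin{itemize}
\item[(R1)] $G[I]=S+O(\hbar)$. Adding $\hbar^nY$ to $I$ changes $G[I]$ by
$\hbar^nY+O(\hbar^{n+1})$.

\item[(R2)] The quantum action principle [17,9] holds. That is, the
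derivatives of $G$ with respect to parameters and external sources, and the
products $(\delta G/\delta\phi^A)(\delta G/\delta\phi^*_{Aa})$, are
insertions of local functionals. Consequently, for each $a$, the lowest
nonvanishing order in $\hbar$ of $\St^a(G[I])$ is local.

\item[(R3)] Subtractions are made graph by graph. They depend smoothly on
$t$ and commute with multiplication of a graph by a constant and with
setting an external variable to zero.
\end{itemize}

By (12), the propagator $\langle\phi^A\phi^B\rangle$ depends on $\tau$ only
through the factor $e^{-(q_A+q_B)\tau}$. So $\tau$ enters each graph through
an overall factor, and by (R3) the functional $G[I]$ has bidegree $(0,0)$.
The local functionals in (R2) therefore lie in $\M^{1,0}$ for $a=1$ and in
$\M^{0,1}$ for $a=2$. This is the purpose of the parameter $\tau$.

The theory is {\it free of BV anomaly} if there are local counterterms
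$I_{BV}$, of ghost number zero, such that the renormalized one-particle
irreducible functional $G_{BV}$ of $S_{BV}+I_{BV}$ obeys
$$
(G_{BV},G_{BV})^1=0 .
\eqno(13)
$$
This condition refers to one gauge, and involves neither composite fields
nor the antiBRST symmetry. We shall need two facts, which are proven in
Appendix A.

\medskip\noindent
{\bf Lemma 1.} {\it The map $r$ from the complex
$(\bigoplus_p\M^{p,0},s^1)$ to $\M_{BV}$ commutes with the differentials and
is onto in each ghost number. Its kernel has no cohomology.}

\medskip\noindent
{\bf Lemma 2.} {\it Let $z\in\M^{p,q}$, where $p\le0\le q$, and let
$s^1z=s^2z=0$. If $q=0$, suppose also that $z$ is $s^1$-exact. Then
$z=s^1s^2x$ for some $x\in\M^{p-1,q-1}$.}

\medskip
Assume (13). The counterterms are found in three steps.

{\it Step 1: the BRST identity.} By Lemma 1 we can choose $I$ with
$rI=I_{BV}$. Then $rG[I]=G_{BV}$, and so $r\St^1(G[I])=0$. Suppose that
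$\St^1(G[I])=\hbar^n\An+O(\hbar^{n+1})$. We have $\An\in\M^{1,0}$ and
$r\An=0$, and (6) gives $s^1\An=0$. By Lemma 1, $\An=s^1Y$ with
$Y\in\M^{0,0}$ and $rY=0$. The replacement $I\to I-\hbar^nY$ removes $\An$
and leaves $rI$ unchanged. By induction we reach
$$
\St^1(G[I])=0 .
\eqno(14)
$$

{\it Step 2: exact counterterms do not spoil this identity.} Let (14) hold,
and let $x\in\M^{-1,0}$ be odd. We claim that for any $n\ge1$ there are
counterterms
$$
I'=I+\hbar^ns^1x+O(\hbar^{n+1})
\eqno(15)
$$
for which (14) holds as well.

Introduce an even constant $\nu$ and an odd constant $\chi$, of bidegrees
$(0,0)$ and $(1,0)$, and add $d=\chi\partial_\nu$ to $D^1$. Start with the
counterterms $I+\hbar^n(s^1+d)(\nu x)$. By (R1), the breaking of the extended
identity is $O(\hbar^{n+1})$, and it vanishes at $\nu=\chi=0$. Write its
lowest term as $\hbar^l(\An_0+\chi\An_1)$, where $\An_0$ and $\An_1$ are
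local and polynomial in $\nu$. Equation (6) gives
$\partial_\nu\An_0=s^1\An_1$. Since $\An_0$ vanishes at $\nu=0$,
$$
\An_0+\chi\An_1=(s^1+d)\int_0^\nu\An_1\,d\nu' .
$$
This term is therefore removed by a counterterm of order $\hbar^l$ that
vanishes at $\nu=0$. We repeat this for all $l>n$ and then put $\nu=1$,
$\chi=0$. The result is (15).

{\it Step 3: the antiBRST identity.} Let (14) hold, and suppose that
$\St^2(G[I])=\hbar^n\An+O(\hbar^{n+1})$. Then $\An\in\M^{0,1}$. The
identities (6) with $(a,b)=(1,2)$ and $(2,2)$ give $s^1\An=s^2\An=0$. By
Lemma 2, $\An=s^1s^2x$ with $x\in\M^{-1,0}$. Replace $I$ by the counterterms
(15). Equation (14) is preserved, while the coefficient of $\hbar^n$ in
$\St^2$ becomes
$$
\An+s^2s^1x=0 .
$$
The $n$th replacement changes $I$ only at orders $\hbar^n$ and higher. So
the procedure converges as a formal series, and in the limit
$$
\St^a(G[I])=0,\qquad a=1,2 .
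\eqno(16)
$$

Conversely, applying $r$ to the first of the equations (16) gives (13). We
have obtained the following result.

\medskip\noindent
{\bf Theorem 1.} {\it In any scheme with the properties (R1)--(R3), local
counterterms for which both Ward identities (16) hold to all orders exist if
and only if the theory is free of BV anomaly. This is so for any set of
local composite fields as above and any smooth family $F_t$ of admissible
gauges.}

\medskip
The lemmas also describe the remaining freedom. Two sets of counterterms
satisfying (16) first differ by some $z\in\M^{0,0}$ with $s^1z=s^2z=0$. The
map $r$ induces an isomorphism
$$
\{z\in\M^{0,0}:\ s^1z=s^2z=0\}\,/\,s^1s^2\M^{-1,-1}\ \cong\ H^0(\M_{BV}).
\eqno(17)
$$
Indeed, by Lemma 1 the right-hand side is the cohomology of $s^1$ at
$\M^{0,0}$. Injectivity is then the case $p=q=0$ of Lemma 2. For
surjectivity, let $s^1z=0$. Lemma 2 gives $s^2z=s^1s^2x$, and $z+s^1x$ is
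annihilated by both operators. Thus, up to changes of the gauge boson, the
invariant counterterms are those of the BV method. The cohomological problem
that controls renormalizability in the sense of Gomis and Weinberg [18] is
therefore the same in the two methods, with or without composite fields. The
extension of [18] to this setting was proposed in [5].

Let us now express (16) through the EA of composite fields. We put $\tau$,
$\tilde\eta^a$ and $\tilde\rho$ to zero, which is compatible with (10). The
connected functional is $W=G+J_A\phi^A$, taken at
$\delta G/\delta\phi^A=-J_A$. For $W$ and $Z=\exp(iW/\hbar)$ the identities
(16) become linear:
$$
Q^aW=0,\qquad Q^aZ=0,\qquad
Q^a=-J_A\frac{\delta}{\delta\phi^*_{Aa}}+V^a+D^a .
\eqno(18)
$$
Here $Q^aQ^b+Q^bQ^a=0$.

Multilocal composite fields, such as the product $\phi(x)\phi(y)$ of [3],
can be included at this point. Let $\sigma^{m'}$ be products of elementary
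and local composite fields at independent points. Give them quartets (9)
whose members are test functions of these points, and extend $D^a$
accordingly. Let $\hat\sigma^{m'}$ be the operator obtained by replacing
each factor by $(\hbar/i)$ times the derivative with respect to its source.
We make the replacement
$$
Z\ \to\ \exp\Bigl\{\frac i\hbar
\bigl[Q^1,[Q^2,\bar\sigma_{m'}\hat\sigma^{m'}]_-\bigr]_+\Bigr\}Z .
\eqno(19)
$$
The exponent commutes with both $Q^a$, so (18) is preserved. When the new
antifields vanish, the exponent is $(i/\hbar)L_{m'}\hat\sigma^{m'}$, as
required. Each order of (19) is a renormalized Green's function smeared with
test functions, so no further counterterms are needed. From now on the index
$m$ covers both kinds of composite fields.

Put $\J_M=(J_A,L_m)$, $\Phi^*_{Ma}=(\phi^*_{Aa},\sigma^*_{ma})$ and
$\bar\Phi_M=(\bar\phi_A,\bar\sigma_m)$. The EA of composite fields is
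$$
\Gamma=W-\J_M\Phi^M,\qquad \Phi^M=\frac{\delta W}{\delta\J_M},\qquad
\frac{\delta\Gamma}{\delta\Phi^M}=-\J_M .
\eqno(20)
$$
As in [5], this Legendre transformation is assumed to exist. The variables
of [5] are given by $\Phi^M=(\phi^A,\Sigma^m+\sigma^m(\phi))$, and the
functional studied there corresponds to $\sigma^*_a=\bar\sigma=0$.

In what follows, the sums in (1) run over $M$ instead of $A$. The
derivatives of $\Gamma$ and $W$ with respect to antifields and parameters
coincide, so (18) takes the form
$$
\tfrac12(\Gamma,\Gamma)^a+V^a\Gamma
+\Bigl(\eta^a\frac{\partial}{\partial t}
+\ve^{ab}\rho\frac{\partial}{\partial\eta^b}\Bigr)\Gamma=0 .
\eqno(21)
$$
At $\eta^a=\rho=0$ these are the renormalized Ward identities. Owing to the
antifields of the composite fields, they have the same form as for
elementary fields. They do not contain the inverse Hessian of $\Gamma$ that
appears in [5].

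\section{THE GAUGE DEPENDENCE}

The dependence on the gauge is contained in the terms of (21) linear in
$\eta^a$ and $\rho$. Write these terms of the EA as $\eta^bY_b+\rho X$. From
now on $\Gamma$, $W$ and $Q^a$ are taken at $\eta^a=\rho=0$, and
$$
\hat s^a=(\Gamma,\,\cdot\,)^a+V^a,\qquad
\hat s^a\hat s^b+\hat s^b\hat s^a=0 .
$$
The coefficients of $\eta^b$ and of $\rho$ in (21) give
$$
\delta^a_b\,\partial_t\Gamma=\hat s^aY_b,\qquad
\hat s^aX+\ve^{ab}Y_b=0 .
\eqno(22)
$$
The second relation yields $Y_1=\hat s^2X$. Substituting this into the first
one, we get
$$
\partial_t\Gamma=\hat s^1\hat s^2X .
\eqno(23)
$$
The functional $X$ is finite; it is the renormalized insertion associated
with the variation of the gauge boson. The same expansion of (18) gives
$$
\partial_tW=Q^1Q^2X,\qquad
Q^a=-\J_M\frac{\delta}{\delta\Phi^*_{Ma}}+V^a ,
\eqno(24)
$$
where $X$ is now expressed through the sources.

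By (20), the extremals $\delta\Gamma/\delta\Phi^M=0$ correspond to $\J=0$.
The value of the EA on them is
$\Gamma^{\rm on}_t(\Phi^*_a,\bar\Phi)=W|_{\J=0}$. The operators $Q^a$
contain no derivatives with respect to $\J$, so at $\J=0$ they reduce to
$V^a$. By (1),
$$
V^1V^2=\tfrac12(-1)^{\ve_M}\,\ve^{ab}\Phi^*_{Ma}\Phi^*_{Nb}\,
\frac{\delta}{\delta\bar\Phi_N}\frac{\delta}{\delta\bar\Phi_M}.
\eqno(25)
$$
Integrating (24) over $t$, we find for a finite change of gauge
$$
\Gamma^{\rm on}_1-\Gamma^{\rm on}_0=
\tfrac12(-1)^{\ve_M}\,\ve^{ab}\Phi^*_{Ma}\Phi^*_{Nb}\,
\frac{\delta}{\delta\bar\Phi_N}\frac{\delta}{\delta\bar\Phi_M}
\int_0^1X|_{\J=0}\,dt .
\eqno(26)
$$
This proves our main statement.

\medskip\noindent
{\bf Theorem 2.} {\it Let the gauges $F_0$ and $F_1$ be joined by a smooth
family of admissible gauges, and let the theory be free of BV anomaly in the
gauge $F_0$. In any scheme with the properties (R1)--(R3), the EA of local
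and multilocal composite fields can be renormalized so that (21) and (23)
hold to all orders. Its value on the extremals is then the same in the two
gauges, for arbitrary $\bar\Phi$, whenever}
$$
\ve^{ab}\Phi^*_{Ma}\Phi^*_{Nb}=0\qquad\mbox{\it for all }M,N .
\eqno(27)
$$

\medskip
The condition used in [5] is the vertex $\Phi^*_{Ma}=0$ of the cone (27).
The cone also contains all configurations $\Phi^*_{Ma}=u_aK_M$, where the
$u_a$ are numbers and the $K_M$ are arbitrary. This removes a difference
between the two methods noted in [5], namely that the BV result [4] needs no
condition on the antifields. The BV antifields span the subspace
$\Phi^*_{M2}=0$, which lies entirely in the cone. On this subspace $V^1=0$,
and (23) becomes the anticanonical variation
$\partial_t\Gamma=(\Gamma,\hat s^2X)^1$ familiar from the BV method [10].

Condition (27) cannot be weakened if, as in [5], one allows gauge bosons
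with arbitrary dependence on the antifields. To see this, apply (8) once
more, with a quadratic and possibly nonlocal boson $f(\bar\Phi)$. Writing
$f^M=\delta f/\delta\bar\Phi_M$, we have
$$
s^1_Ss^2_Sf=-\frac{\delta S}{\delta\phi^A}f^A+L_mf^m+V^1V^2f .
$$
The action thus becomes $S(\phi^A-f^A)+L_mf^m+V^1V^2f$. The integration
variables are merely shifted by external fields, and the same shift in the
counterterms renormalizes the new theory. Hence
$$
W\ \to\ W+\J_Mf^M+V^1V^2f ,
\eqno(28)
$$
and $\Gamma^{\rm on}$ changes by $V^1V^2f$. The coefficient
$(-1)^{\ve_M}\ve^{ab}\Phi^*_{Ma}\Phi^*_{Nb}$ in (25) is graded symmetric in
$M$ and $N$. So the change vanishes for all quadratic $f$ only if (27)
holds.

\section{APPLICATIONS: CHIRAL AND ABELIAN THEORIES}

Consider first a Yang--Mills theory with chiral fermions, and a boson
$F(\phi)$. Here $S_{BV}$ is the Faddeev--Popov action with the gauge fermion
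$s^2F$ and with sources for the BRST variations. Condition (13) is the
Slavnov--Taylor identity. By the Adler--Bardeen theorem [19,9,10], it can be
satisfied to all orders when the one-loop gauge anomaly cancels. Subject to
the infrared assumption, Theorems 1 and 2 then apply, although the usual
regularizations break the Ward identities of these theories.

The next example shows that some restriction on the antifields is needed
even for ordinary linear gauges. In Maxwell theory $s^aA_\mu=\partial_\mu
C^a$ and $s^aC^b=\ve^{ab}B$. Take $F=\frac12\int\kappa^{\mu\nu}A_\mu A_\nu$
with a constant nondegenerate symmetric matrix $\kappa$. Then (8) gives
$$
S_{ext}=\int\Bigl\{-\tfrac14F_{\mu\nu}F^{\mu\nu}
+\kappa^{\mu\nu}(\partial_\mu C^1\partial_\nu C^2+A_\mu\partial_\nu B)
$$
$$
+A^{*\mu}_a\partial_\mu C^a+\bar A^\mu\partial_\mu B
-\ve^{ab}C^*_{a|b}B\Bigr\}.
\eqno(29)
$$
Keep only the antifields $A^{*\mu}_a$, and put
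$j_a=\partial_\mu A^{*\mu}_a$ and
$\Box_\kappa=\kappa^{\mu\nu}\partial_\mu\partial_\nu$. The ghost part of
(29) is $-\int(C^1\Box_\kappa C^2+j_aC^a)$. The Gaussian integral gives, for
any choice of composite fields,
$$
\Gamma^{\rm on}(A^*_a)-\Gamma^{\rm on}(0)=\int j_1\,\Box_\kappa^{-1}j_2 .
\eqno(30)
$$
For generic antifields this depends on $\kappa$. It vanishes when
$j_a=u_aj$, since $j$ is odd and $\Box_\kappa^{-1}$ is symmetric. This
agrees with Theorem 2.

The last example shows why the parameter $\tau$ is needed. Take two copies
of (29), the second marked by primes, and a free massless neutral scalar
$\varphi$. Omit the variables (9) and (10). The $Sp(2)$ doublet
$$
\An^a=\int\varphi^2\,(C^aB'-C'^aB)
\eqno(31)
$$
has the ghost numbers of an anomaly and obeys $s^b\An^a=0$. It therefore
satisfies the consistency conditions that follow from (6). Its BRST
component is trivial:
$$
\An^1=-s^1\int\varphi^2(C^1C'^2+C^2C'^1).
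$$

Nevertheless, no translation invariant local $Y$ satisfies $\An^a=s^aY$ for
both values of $a$. To check this, evaluate the densities on constant
$\varphi$, ghosts and auxiliary fields, with zero vector fields and
antifields. Total derivatives vanish there, and $s^a$ reduces to
$s^aC^b=\ve^{ab}B$ and its primed copy. The only terms of $Y$ that can
produce (31) are $\varphi^2(\alpha\,C^1C'^2+\beta\,C^2C'^1)$. The equation
with $a=1$ requires $\alpha=\beta=-1$, while that with $a=2$ requires
$\alpha=\beta=1$.

So the consistency conditions in a fixed gauge leave room for anomalies that
the BV identity does not detect. The component $\An^2$ has bidegree $(1,2)$,
outside the range of Lemma 2. With the parameter $\tau$, the breaking in
Step 3 is confined to bidegree $(0,1)$, and obstructions of this kind are
excluded.

\section{DISCUSSION}

We have shown that the BLT quantization has no anomalies beyond those of the
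BV quantization, and that composite fields and gauge parameters add none. In
every anomaly-free theory the renormalized EA of composite fields obeys the
Ward identities (21) and the gauge dependence equation (23). On its
extremals it is gauge independent over the cone (27). This establishes the
renormalized statement anticipated in [5], under a necessary and sufficient
hypothesis and on a larger set of antifields.

The results are perturbative and concern the ultraviolet problem. The
constants $\rho$ and $\tilde\rho$ multiply mass-like insertions, so a
massless theory needs an infrared cutoff compatible with (12), for example a
finite volume without zero modes. It would be useful to treat the massless
limit directly. The $osp(1,2)$-covariant method [20], which admits masses,
seems suited to this. For multilocal fields the sources are test functions,
and the theorems refer to the complete EA. They do not assert the gauge
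independence of a self-consistent truncation of it. Finally, the cone (27)
is maximal with respect to all gauge bosons. In a particular model with a
restricted family of gauges, the set of gauge independence can be larger.

\section*{APPENDIX A}

Here we prove the two lemmas. The first proof is an application of
homological perturbation theory (cf. [12]).

Assign three integers $(w,q_0,\ell)$ to a monomial in $\M$.
\begin{itemize}
\item $w$ is the number of its factors other than $\eta^1$, $\tilde\eta^1$
and the coefficient function of $t$ and $\tau$.
\item $q_0$ is its degree $q$ without the contribution of $e^{k\tau}$.
\item $\ell$ is the sum of the levels of its factors. The level is $0$ for
$A^i$ and $s+1$ for the ghosts and auxiliary fields of stage $s$. It is
$-1-\ell(\phi^A)$ for each antifield of $\phi^A$, and $0$ for the variables
in (9) and (10).
\end{itemize}
For given $w$, the numbers $q_0$ and $\ell$ take finitely many values. We
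order the triples lexicographically and write
$$
s^1=\delta+\delta',\qquad \delta=(S_B,\,\cdot\,)^1+U^1,\qquad
\delta'=(S-S_B,\,\cdot\,)^1 ,
\eqno(A1)
$$
with the bracket taken over $\phi^A$ and $\phi^*_{A1}$ only.

This bracket lowers $w$ by two, preserves $q_0$ and raises $\ell$ by one.
The functional $S_B$ has the triple $(2,0,-1)$. Hence $\delta$ preserves the
triple.

The operator $\delta'$ strictly raises it. Indeed, every term of $S$ has
$w\ge2$. A term of $S-S_0$ with $w=2$ comes from the quadratic part of
$F_t^\tau$ and so carries a positive power of $e^\tau$. Since its total
degree $q$ is zero, it has $q_0>0$. A quadratic term of $S_0-S_B$ has
$q_0=0$ and $\ell\ge0$. To see the latter, note that the new ghost number
equals $\ell$ for $A^i$ and the ghosts, and $\ell+1$ for the auxiliary
fields. By (2), a quadratic monomial of bidegree $(0,0)$ then has
$\ell\ge-1$, with equality only for the type collected in (4).

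The operator $\delta$ is nilpotent and contains no spacetime derivatives. Up
to signs, it arranges the variables in pairs:
$$
\bar\phi\to\phi^*_2,\quad \bar\sigma\to\sigma^*_2,\quad \sigma^*_1\to L,\quad
\eta^2\to\rho,\quad \tilde\eta^2\to\tilde\rho,
$$
$$
C^{\alpha2}\to B^\alpha,\qquad
B^*_{\alpha1}\to C^*_{\alpha1|2}-C^*_{\alpha2|1}.
\eqno(A2)
$$
The last combination may be taken as a variable in place of
$C^*_{\alpha1|2}$. At higher stages, in the same way, the ghost components
with at least one index 2 are paired with the auxiliary fields, and likewise
for their antifields $\phi^*_1$. The usual contracting homotopy for these
pairs commutes with spacetime derivatives, so it acts on local functionals.

On the coefficients, $\delta$ acts as
$\eta^1\partial_t+\tilde\eta^1\partial_\tau$. The cohomology of this operator
consists of the constants. Indeed, $\partial_t$ on smooth functions and
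$\partial_\tau$ on polynomials are onto, with the constants as kernel, while
$\partial_\tau$ is invertible on $e^{k\tau}\mathbb{C}[\tau]$ for $k\ne0$.

The cohomology of $\delta$ on $\M$ thus consists of the local functionals,
with constant coefficients, of the unpaired variables. These are $A^i$, the
ghosts with all indices equal to 1, and their antifields $\phi^*_1$. All of
them have $q=0$. The same description holds for the cohomology of $\delta$
on $\M_{BV}$.

Now let ${\cal N}\subset\M$ be stable under $\delta$ and $s^1$, and let it
consist of all formal sums of its parts with definite triple. Suppose that
$\delta$ has no cohomology on ${\cal N}$. On each part choose a linear
operator $h$, of bidegree $(-1,0)$, with $\delta h+h\delta=1$. Then
$$
R=s^1h+hs^1=1+(\delta'h+h\delta')
$$
commutes with $s^1$. It is invertible by a geometric series, because the
second term strictly raises the triple. The operator $k_1=hR^{-1}$ satisfies
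$$
s^1k_1+k_1s^1=1\quad\mbox{on }{\cal N},
\eqno(A3)
$$
and does not lower $w$.

In particular, $k_1$ exists on all $\M^{p,q}$ with $q\neq0$. Interchanging
the indices 1 and 2, we obtain an operator $k_2$ on all $\M^{p,q}$ with
$p\ne0$, such that $s^2k_2+k_2s^2=1$. Let $w'$ be defined like $w$, but
omitting $\eta^2$, $\tilde\eta^2$ instead of $\eta^1$, $\tilde\eta^1$.
Neither $k_2$ nor $s^1$ lowers $w'$.

\medskip
{\it Proof of Lemma 1.} The bracket $(\ ,\ )^1$ does not differentiate the
variables that $r$ sets to zero, and every term of $U^1$ is proportional to
one of them. So $r$ commutes with $s^1$ and with $\delta$. It also preserves
the triple. It is onto, since a monomial of $\M_{BV}$ multiplied by
$e^{q_0\tau}$ has $q=0$. By the description above, $r$ induces an
isomorphism on the cohomology of $\delta$. The long exact sequence shows
that $\delta$ has no cohomology on the kernel of $r$. It remains to apply
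(A3) to this kernel.

\medskip
{\it Proof of Lemma 2.} We have $z=s^1y_0$ with $y_0\in\M^{p-1,q}$. This
follows from (A3) if $q>0$, and is assumed if $q=0$. Put $z_0=z$ and define
$$
z_{n+1}=s^2y_n\in\M^{p-n-1,\,q+n+1},\qquad y_{n+1}=k_1z_{n+1}.
\eqno(A4)
$$
By induction, $s^2z_n=0$ and $s^1z_{n+1}=-s^2z_n=0$. Hence $s^1y_n=z_n$ for
all $n$. Now set
$$
x_n=\sum_{j\ge0}(k_2s^1)^jk_2\,y_{n+j},\qquad\mbox{so that}\qquad
x_n=k_2(y_n+s^1x_{n+1}).
\eqno(A5)
$$
Here $k_2$ acts only on functionals with negative first degree, where it is
defined.

The ghost number of $y_n$ tends to $-\infty$, and the coefficient functions
have ghost number zero. So the lowest value of $w'$ in $y_n$ tends to
infinity. Since $k_2$ and $s^1$ do not lower $w'$, the series (A5) converges
in $\M$.

Let $e_n=z_n-s^1s^2x_n$. From (A5),
$$
s^2x_n=(1-k_2s^2)(y_n+s^1x_{n+1})=y_n+s^1x_{n+1}-k_2e_{n+1}.
$$
Applying $s^1$, we get $e_n=s^1k_2e_{n+1}$, and therefore
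$e_0=(s^1k_2)^ne_n$ for every $n$. The ghost number of $e_n$ also tends to
$-\infty$, so the lowest value of $w'$ in $e_n$ tends to infinity. It follows
that $e_0=0$, that is, $z=s^1s^2x_0$.

\begin{center}{\bf References}\end{center}
\begin{itemize}
\item[{[1]}] I.A.Batalin and G.A.Vilkovisky, Phys.Lett. {\bf B102}, 27
(1981); Phys.Rev. {\bf D28}, 2567 (1983).
\item[{[2]}] I.A.Batalin, P.M.Lavrov and I.V.Tyutin, J.Math.Phys. {\bf 31},
1487 (1990); {\bf 32}, 532 (1991); {\bf 32}, 2513 (1991).
\item[{[3]}] J.M.Cornwall, R.Jackiw and E.Tomboulis, Phys.Rev. {\bf D10},
2428 (1974).
\item[{[4]}] P.M.Lavrov and S.D.Odintsov, Int.J.Mod.Phys. {\bf A4}, 5205
(1989).
\item[{[5]}] P.M.Lavrov, S.D.Odintsov and A.A.Reshetnyak, hep-th/9604061.
\item[{[6]}] P.Yu.Moshin, A.A.Reshetnyak and R.A.Castro, arXiv:2012.11886.
\item[{[7]}] P.M.Lavrov, Mod.Phys.Lett. {\bf A6}, 2051 (1991);
arXiv:1012.2430.
\item[{[8]}] P.Yu.Moshin and A.A.Reshetnyak, arXiv:1406.0179 and 1406.5086;
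I.A.Batalin, K.Bering, P.M.Lavrov and I.V.Tyutin, arXiv:1406.4695.
\item[{[9]}] O.Piguet and S.P.Sorella, Algebraic Renormalization, Springer,
Berlin, 1995.
\item[{[10]}] D.Anselmi, arXiv:1501.06692.
\item[{[11]}] {\it Renormalization of non-locally regularized BRST-anti-BRST
theories}, hep-th/0011163; {\it Quantum BRST operators in the extended
BRST-anti-BRST formalism}, hep-th/0012187.
\item[{[12]}] P.Gr\'egoire and M.Henneaux, hep-th/9209062; J.Phys.
{\bf A26}, 6073 (1993).
\item[{[13]}] H.Kluberg-Stern and J.B.Zuber, Phys.Rev. {\bf D12}, 467
(1975); O.Piguet and K.Sibold, Nucl.Phys. {\bf B253}, 517 (1985).
\item[{[14]}] D.Anselmi, arXiv:1205.3862.
\item[{[15]}] P.Deligne, P.Griffiths, J.Morgan and D.Sullivan, Invent.Math.
{\bf 29}, 245 (1975).
\item[{[16]}] S.S.Shahverdiyev and I.V.Tyutin, hep-th/9804088.
\item[{[17]}] J.H.Lowenstein, Commun.Math.Phys. {\bf 24}, 1 (1971);
Y.-M.P.Lam, Phys.Rev. {\bf D6}, 2145 (1972); P.Breitenlohner and D.Maison,
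Commun.Math.Phys. {\bf 52}, 11 (1977).
\item[{[18]}] J.Gomis and S.Weinberg, Nucl.Phys. {\bf B469}, 473 (1996).
\item[{[19]}] S.L.Adler and W.A.Bardeen, Phys.Rev. {\bf 182}, 1517 (1969).
\item[{[20]}] B.Geyer, P.M.Lavrov and D.M\"ulsch, hep-th/9712024.
\end{itemize}

\end{document}
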